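\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\xcf}{\textsc{xcf}}

\begin{document}
\title[Singularities of XCF]{Finite-time singularities of\\ cross curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow and Hamilton conjectured that cross curvature flow on a closed negatively
curved $3$-manifold exists for all time. We show that the flow can become
singular as soon as strict negativity or compactness is given up. Every closed
orientable hyperbolic $3$-manifold carries a $C^4$ metric, smooth and
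negatively curved away from one closed geodesic, from which the curvature blows
up along that geodesic at the rate $(T-t)^{-1/3}$. Consequently, the flows of a
$C^4$-convergent sequence of smooth negatively curved metrics can have unbounded
curvature at a fixed time. We also construct a smooth, complete, negatively
curved solution on $\mathbb{R}^3$ whose curvature is initially bounded and
becomes unbounded in finite time.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we construct singular solutions of cross curvature flow (\xcf)
in nonpositive curvature. They live on closed hyperbolic $3$-manifolds, on the
Dehn fillings supplied by the $2\pi$-Theorem, and on the universal covers of
these manifolds.

Let $P^{ij}=R^{ij}-\frac12Rg^{ij}$ be the Einstein tensor of a $3$-manifold. For
a unit covector $\xi$, the number $-P(\xi,\xi)$ is the sectional curvature of the
plane $\ker\xi$. Hence the curvature is negative exactly when $P>0$. The cross
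curvature tensor $h=\cof P$ is the covariant tensor whose matrix in an
orthonormal frame is the cofactor matrix of $P$. Chow and Hamilton \cite{CH}
introduced the flow
\begin{equation}\label{xcf}
\frac{\partial}{\partial t}g=2h(g).
\end{equation}
They conjectured that on a closed manifold with $P>0$, it exists for all time and
converges after normalization to a hyperbolic metric. Its attraction is the
prospect of a deformation that, unlike Ricci flow, needs no surgery.

The published evidence has been favorable. Buckland \cite{Bu} proved short-time
existence and uniqueness, and Knopf and Young \cite{KY} proved that hyperbolic
metrics are stable. If the universal cover embeds in Minkowski space, \xcf\ is
induced by Gauss curvature flow, and the conjecture follows from work of Andrews,
Chen, Fang, and McCoy \cite{ACFM}; see the survey \cite{BIS}. DeBlois, Knopf, and
Young \cite{DKY} proposed to use \xcf\ to join the $2\pi$-metric of a Dehn filling
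to the hyperbolic metric. For diagonal, rotationally symmetric metrics on the
filling torus, they bounded the curvature by its initial supremum, and they
derived long-time existence from that bound. Finite-time singularities occur for
locally homogeneous metrics that have some positive curvature \cite{CNS,Gl}. We
know of no earlier example of curvature blow-up in nonpositive curvature.

We add one off-diagonal term to the metrics of \cite{DKY}, and we let the planes
tangent to the core become flat. This leads to three results, which are stated
precisely in \S\ref{Summary}.
\begin{enumerate}
\item On a closed manifold, \xcf\ can develop a curvature singularity along a
closed geodesic while it remains smooth everywhere else. The initial metric is
$C^4$, and it is smooth and negatively curved away from that geodesic.
\item For smooth, strictly negatively curved metrics on a fixed closed manifold,
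no bound for the curvature of the flow is uniform over $C^4$-precompact sets of
initial data. This is so even on a short time interval.
\item Long-time existence with bounded curvature fails for complete manifolds: a
smooth, negatively curved solution on $\mathbb{R}^3$ can begin with bounded
curvature and blow up in finite time.
\end{enumerate}

These results do not settle the Chow--Hamilton conjecture itself. The initial
metric in (1) has flat planes along one curve, and the curvature in (3) is not
bounded away from zero. They do show that a proof of the conjecture cannot rest
on a curvature estimate like that of \cite{DKY}. In particular, (2) contradicts
the maximum principle for scalar curvature asserted in the preprint
\cite[Theorem~4.1]{Li}. There the term $g_{ij}\nabla_lP^{ik}\nabla_kP^{jl}$ is
treated as a square. It has no sign, and it is the term that drives our
singularity.

Several ideas come from elsewhere. One component of our model solution is a
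separable ``waiting time'' solution, of a kind familiar from the porous medium
equation \cite{ACK} and Gauss curvature flow \cite{CEI}. We treat a degenerate
equation as a uniformly parabolic one for an auxiliary complete metric, as in
\cite{Am1}. Scale-invariant solutions, and data of limited regularity that vary
slowly with the scale, were used to produce singularities of the Euler equations
in \cite{EJ,El}. Complete Ricci flows with unbounded curvature were built from
infinitely many separated pieces in \cite{CW}.

The paper is organized as follows. In \S\ref{Tubes}, we describe the manifolds to
which the construction applies. In \S\ref{Description}, we outline it. In
\S\ref{Setup}, we derive an explicit model solution and fix the norms used near
the core. The theorems are stated in \S\ref{Summary} and proved in
\S\ref{Proofs}.

\section{Symmetric tubes and the $2\pi$-Theorem}\label{Tubes}

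We use cylindrical coordinates $(r,\theta,z)$ on $\mathbb{R}^3$, and we write
$g_E=dr^2+r^2d\theta^2+dz^2$ for the Euclidean metric.

\begin{definition}
Let $(M,g_M)$ be a closed $3$-manifold with negative sectional curvature. A
\emph{symmetric tube} in $M$ is an embedded quotient of a cylinder $\{r<r_1\}$ by
a screw motion $(\theta,z)\mapsto(\theta+\theta_0,z+\ell)$, on which
\[
g_M=dr^2+F(r)^2\,d\theta^2+N(r)^2\,dz^2 .
\]
Its \emph{core} is the closed geodesic $\gamma=\{r=0\}$.
\end{definition}

\begin{example}
In a closed orientable hyperbolic manifold, every simple closed geodesic is the
core of a symmetric tube, with $F=\sinh r$ and $N=\cosh r$. A shortest closed
geodesic is always simple.
\end{example}

\begin{example}
Fill the cusp of a one-cusped hyperbolic manifold along a slope longer than
$2\pi$. The Gromov--Thurston construction \cite{BH} produces a negatively curved
metric for which the filling torus is a symmetric tube. These are the metrics
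studied in \cite{DKY}.
\end{example}

From now on, we fix $(M,g_M)$ and a symmetric tube in it, which may be as thin as
we please. We write $\kappa(g,x)$ for the largest absolute value of a sectional
curvature of $g$ at $x$, and we put $\kappa(g)=\sup_x\kappa(g,x)$.

\section{Description of the construction}\label{Description}

Suppose that the planes tangent to the core are flat, so that
$N\approx1+\alpha r^4$. Add a twist $2br^4\,d\theta\,dz$ to the metric, and let
$-\rho$ be the curvature of the planes normal to the core. To leading order in
$r$, \xcf\ reduces to
\[
\dot\alpha=48\alpha^2,\qquad \dot b=32\alpha b,\qquad \dot\rho=32b^2 .
\]
The coefficient $\alpha$ blows up in finite time. By itself this is harmless for
the curvature, because $\alpha$ enters it with a factor $r^2$. But $\alpha$
amplifies the twist, and the twist forces $\rho$ to blow up.

The difficulty is to show that the true solution survives until then. A
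disturbance from the rest of the manifold might reach the core first. We measure
distance with the metric $P^{-1}$, which governs diffusion under \xcf. For this
metric the core is infinitely far away, and its neighborhood is a cylindrical end
with axial coordinate $\log r$. We let the initial value of $\alpha$ increase
very slowly along this end, toward the value $\sigma_*$ for which blow-up occurs
at a chosen time $T$. Each long piece of the end then follows a solution of the
ordinary differential equations that is regular on all of $[0,T]$. The pieces are
added one at a time by a perturbation argument.

To obtain strictly negative curvature, we stop after finitely many pieces and
close off the end with an explicit cap. To obtain the complete example, we do this
around each lift of the core to the universal cover, coming closer to $\sigma_*$
each time.

\section{Basic equations and core conditions}\label{Setup}

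\subsection{The model solution}

Consider a metric
\[
g=\phi^2dr^2+F^2d\theta^2+N^2(dz+a\,d\theta)^2
\]
whose coefficients depend only on $r$. Let a prime denote $\phi^{-1}\partial_r$,
and put $\psi=Na'/2F$. In the orthonormal coframe $\phi\,dr$, $F\,d\theta$,
$N(dz+a\,d\theta)$, the standard formulas for a metric with a Killing field give
$P^{12}=P^{13}=0$ and
\begin{equation}\label{exact}
\begin{aligned}
P^{11}&=\frac{F'N'}{FN}-\psi^2, & P^{22}&=\frac{N''}{N}-\psi^2,\\
P^{33}&=\frac{F''}{F}+3\psi^2, & P^{23}&=-\psi'-2\psi\frac{N'}{N}.
\end{aligned}
\end{equation}
Let $\cP$ denote the linearization of $g\mapsto P(g)$ at $g_E$. For
\[
m=2A\,dr^2+2B\,r^2d\theta^2+2c\,d\theta\,dz+2u\,dz^2,
\]
we read off from \eqref{exact} that
\[
\cP^{11}=\frac{u_r}{r},\qquad \cP^{22}=u_{rr},\qquad
\cP^{33}=\frac{(rB)_{rr}-A_r}{r},\qquad \cP^{23}=-\Big(\frac{c_r}{2r}\Big)_r .
\]
The \emph{model equation} is $\partial_tm=2\cof\cP(m)$, with the cofactor taken
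with respect to $g_E$. It is equivalent to
\begin{equation}\label{model}
\begin{aligned}
A_t&=\cP^{22}\cP^{33}-(\cP^{23})^2, & B_t&=\cP^{11}\cP^{33},\\
c_t&=-2r\,\cP^{11}\cP^{23}, & u_t&=\cP^{11}\cP^{22}.
\end{aligned}
\end{equation}

Given $\epsilon\ge0$, we look for a solution of the form
\begin{align*}
A&=pr^2+\epsilon\lambda, & B&=qr^2+\epsilon\lambda,\\
c&=br^4+\epsilon b_1r^2, & u&=\alpha r^4+\epsilon\alpha_1r^2+\epsilon^2\alpha_2,
\end{align*}
with coefficients that depend only on $t$. Such a tensor $m$ is polynomial in
Cartesian coordinates. With $\rho=6q-2p$, we have
\begin{equation}\label{modelP}
\cP(m)=\begin{pmatrix}
4\alpha r^2+2\epsilon\alpha_1&0&0\\
0&12\alpha r^2+2\epsilon\alpha_1&-4br\\
0&-4br&\rho
\end{pmatrix}.
\end{equation}
Thus \eqref{model} holds if
\begin{gather*}
\dot\alpha=48\alpha^2,\qquad \dot b=32\alpha b,\qquad
\dot p=12\alpha\rho-16b^2,\qquad \dot q=4\alpha\rho,\\
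\dot\alpha_1=32\alpha\alpha_1,\qquad \dot\alpha_2=4\alpha_1^2,\qquad
\dot b_1=16\alpha_1b,\qquad \dot\lambda=2\alpha_1\rho .
\end{gather*}
In particular, $\dot\rho=32b^2$.

Fix $\rho_0>0$, $\sigma_0>0$, and $b_0\ne0$ with $12\sigma_0\rho_0>16b_0^2$. For
$\sigma\ge\sigma_0$, let $m^{\sigma,\epsilon}(t)$ be the solution with initial
values
\[
\alpha=\sigma,\qquad b=b_0,\qquad q=\rho_0/6,\qquad \alpha_1=1,\qquad
p=\lambda=b_1=\alpha_2=0 .
\]
It exists as long as $\tau=1-48\sigma t$ is positive. One finds that
$\alpha=\sigma/\tau$, $b=b_0\tau^{-2/3}$, $\alpha_1=\tau^{-2/3}$, and that $\rho$
equals
\begin{equation}\label{rho}
\rho^\sigma(t)=\rho_0+\frac{2b_0^2}{\sigma}\Big((1-48\sigma t)^{-1/3}-1\Big).
\end{equation}
Because $\dot\rho=32b_0^2\tau^{-4/3}$, this function increases with $\sigma$.
Finally, $\Delta=12\alpha\rho-16b^2$ satisfies
$\dot\Delta=48\alpha\Delta+128\alpha b^2$, so that
\begin{equation}\label{Delta}
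12\alpha\rho-16b^2\ \ge\ 12\sigma_0\rho_0-16b_0^2\ >\ 0 .
\end{equation}

\begin{remark}
If $b_0=0$, the metric is diagonal and $\rho$ is constant, in agreement with the
bound of \cite{DKY}.
\end{remark}

\subsection{Tame metrics}

A \emph{scale} on a $3$-manifold $X$ is a pair $(\hat g,w)$, where $\hat g$ is a
complete metric with positive injectivity radius and $w$ is a positive function.
We require the curvature of $\hat g$ and the form $d\log w$ to be bounded. Here
and below, a tensor is called \emph{bounded} if it and each of its derivatives,
with respect to $\hat\nabla$ and to $t$, have bounded $\hat g$-norm. We write
$O(w)$ for $w$ times a bounded tensor. Unless stated otherwise, norms and
distances refer to $\hat g$.

By interpolation, if uniformly bounded tensors tend to zero in $C^0$, then they
tend to zero in every $C^n$. We use this repeatedly.

\begin{definition}
A metric $g$ is \emph{adapted} to the scale if
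\[
\nabla^g-\hat\nabla,\qquad w^2g^{-1},\qquad J=\frac{dV_g}{w\,dV_{\hat g}},\qquad
J^{-1},\qquad P(g)
\]
are bounded. It is \emph{tame} if, in addition, $P(g)\ge c\,\hat g^{-1}$ for some
$c>0$. A family $g(t)$, $0\le t\le T$, is \emph{tame} if its members are uniformly
tame and $w^{-2}\partial_tg$ is bounded. The \emph{defect} of the family is
\[
E=w^{-2}\big(\partial_tg-2h(g)\big).
\]
\end{definition}

Tame metrics have negative curvature. In a tube, we use the scales
\begin{equation}\label{scale}
\hat g=\frac{dr^2+r^2d\theta^2}{w}+dz^2,\qquad w=r^2+\epsilon,
\end{equation}
with the core removed if $\epsilon=0$. Near a point where $w=w_0$, divide the two
Cartesian coordinates transverse to the core by $\sqrt{w_0}$. In the resulting
chart, $\hat g$ and $w/w_0$ are controlled in every $C^n$ on a ball of definite
size, uniformly in $\epsilon$. These charts show that $g_E$ is adapted, that
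$w^2g_E^{-1}=O(w)$, and that $w^{-2}m^{\sigma,\epsilon}$ is bounded. The last bound
is uniform for $\epsilon\ge0$ and for $(\sigma,t)$ in a compact subset of
$\{48\sigma t<1\}$.

\section{Summary of results}\label{Summary}

Let $(M,g_M)$ be a closed negatively curved $3$-manifold that contains a symmetric
tube with core $\gamma$.

\subsection{A singularity on a closed manifold}

\begin{theorem}\label{closed}
There are $T>0$ and metrics $g(t)$, $0\le t<T$, on $M$ with the following
properties.
\begin{enumerate}
\item The metric $g(0)$ is $C^4$. It is smooth on $M\setminus\gamma$, and it equals
$g_M$ outside the tube.
\item The family $g(t)$ is $C^2$ in space and $C^1$ in time, and it solves \xcf\ on
$M\times[0,T)$. It extends to a smooth solution on
$(M\setminus\gamma)\times[0,T]$.
\item All sectional curvatures are negative on $M\setminus\gamma$. The planes
tangent to $\gamma$ are flat.
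\item The planes normal to $\gamma$ have curvature $-\rho(t)$, where
\[
\rho(t)=c_1(T-t)^{-1/3}+c_2,\qquad c_1>0 .
\]
Moreover, $\kappa(g(t))\le\rho(t)+C$ for a constant $C$.
\end{enumerate}
\end{theorem}

\subsection{Failure of curvature estimates}

The next result also identifies the solution above as a limit of ordinary, smooth
cross curvature flows.

\begin{theorem}\label{nobound}
Let $T$ and $g(t)$ be as in Theorem~\ref{closed}. There are smooth solutions
$\check g_j(t)$ of \xcf\ on $M\times[0,T]$, with strictly negative curvature, such
that
\[
\check g_j(0)\to g(0)\ \text{ in }C^4(M)\qquad\text{and}\qquad
\kappa(\check g_j(T))\to\infty .
\]
They converge smoothly to $g$ on compact subsets of
$(M\setminus\gamma)\times[0,T]$.
\end{theorem}

\subsection{Blow-up on a complete manifold}

\begin{theorem}\label{complete}
There is a smooth solution $g(t)$, $0\le t<T$, of \xcf\ on the universal cover
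$\widetilde M\cong\mathbb{R}^3$ with the following properties.
\begin{enumerate}
\item Each $g(t)$ is complete, with strictly negative sectional curvature.
\item The metric $g(0)$ is bi-Lipschitz to the lift of $g_M$. Its curvature tensor
and the first two covariant derivatives of that tensor have bounded $g(0)$-norm.
\item With $\rho$ as in Theorem~\ref{closed}, one has
$|\kappa(g(t))-\rho(t)|\le C$. Thus the curvature is bounded on $[0,T']$ for each
$T'<T$, and its supremum tends to infinity as $t\to T$.
\end{enumerate}
\end{theorem}

The blow-up in Theorem~\ref{complete} takes place at spatial infinity. We make no
uniqueness claim for the solutions in Theorems~\ref{closed} and~\ref{complete}.
Those in Theorem~\ref{nobound} are determined by their initial metrics, by
\cite{Bu}.

\section{Collected proofs}\label{Proofs}

\subsection{Perturbation of tame families}

We first check that, when the metric is varied by $w^2k$, the curvature depends on
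$k$ in a way that does not degenerate with $w$.

\begin{lemma}\label{structure}
Let $g$ be adapted, and let $k$ be a symmetric $2$-tensor with
$|w^2g^{-1}k|\le\frac12$. Then $\tilde g=g+w^2k$ is a metric, and
\[
\nabla^{\tilde g}-\hat\nabla,\qquad w^2\tilde g^{-1},\qquad J(\tilde g)^{\pm1},
\qquad P(\tilde g),\qquad w^{-2}h(\tilde g)
\]
are universal smooth functions of $k$, $\hat\nabla k$, $\hat\nabla^2k$, and bounded
tensors. In particular, if $g$ is tame and $k$ is bounded and sufficiently small
in $C^2$, then $\tilde g$ is tame.

For the scale \eqref{scale} and bounded $k$, one has, where $w$ is small,
\begin{equation}\label{flat}
\begin{aligned}
P(g_E+w^2k)&=\cP(w^2k)+O(w),\\
w^{-2}h(g_E+w^2k)&=w^{-2}\cof\cP(w^2k)+O(w).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put $S=w^2g^{-1}$. Then $\tilde g=g(1+Sk)$ is positive definite, and
\[
w^2\tilde g^{-1}=(1+Sk)^{-1}S,\qquad J(\tilde g)=J(g)\det(1+Sk)^{1/2}.
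\]
Let $\nabla=\nabla^g$, and define
\[
D_{ijl}=\tfrac12\big(\nabla_i(w^2k)_{jl}+\nabla_j(w^2k)_{il}-\nabla_l(w^2k)_{ij}\big).
\]
The tensor $w^{-2}D$ is linear in $(k,\hat\nabla k)$, with bounded coefficients.
The same is true of $w^{-2}\nabla D$ as a function of
$(k,\hat\nabla k,\hat\nabla^2k)$. We have
$\nabla^{\tilde g}-\nabla=(w^2\tilde g^{-1})(w^{-2}D)$.

Write $\Rm$ for the fully covariant curvature tensor. Write $R^\nabla$ for the
$(1,3)$ curvature tensor of $\nabla$, which is bounded. The usual formula for the
change of curvature is
\begin{align*}
w^{-2}\Rm(\tilde g)_{ijkl}={}&w^{-2}\Rm(g)_{ijkl}
+w^{-2}(\nabla_iD_{jkl}-\nabla_jD_{ikl})\\
&+\big(R^\nabla*k+(w^2\tilde g^{-1})*(w^{-2}D)*(w^{-2}D)\big)_{ijkl},
\end{align*}
where $*$ denotes contractions that involve no metric.

For any metric, $P$ is obtained from $\Rm$ by contracting twice with the inverse
volume form. Likewise, $h$ is obtained from $P\otimes P$ by contracting twice with
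the volume form. That form is $wJ$ times the volume form $\hat\mu$ of $\hat g$.
Hence
\[
P=J^{-2}\,\hat\mu^{-1}*\hat\mu^{-1}*w^{-2}\Rm,\qquad w^{-2}h=J^2\cof_{\hat g}P .
\]
The first identity can be inverted, so $w^{-2}\Rm(g)$ is bounded. This proves the
first part of the lemma.

If $g=g_E$, then $\Rm(g)$ and $R^\nabla$ vanish, and $S=O(w)$. The term quadratic in
$D$ and the difference $J(\tilde g)-J(g_E)$ are then $O(w)$, which gives
\eqref{flat}.
\end{proof}

We use the following form of the Schauder estimate. Let $\mathcal{L}$ be a
second-order linear operator on a tensor bundle over $(X,\hat g)$, with bounded
coefficients. Suppose that the eigenvalues of its principal symbol at $\xi$ have
real part at least $c|\xi|^2$. Let $\|\cdot\|_s$ denote the parabolic H\"older norm
$C^{s,s/2}$ on $X\times[0,T]$, where $T\le1$. Then the problem
$(\partial_t-\mathcal{L})k=f$, $k(0)=0$, has a unique solution with finite
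$\|k\|_{5/2}$, and
\begin{equation}\label{schauder}
\|k\|_{5/2}\le C\|f\|_{1/2}.
\end{equation}
The constant depends only on $c$ and on the bounds for $\hat g$ and the
coefficients. The corresponding higher-order estimates also hold. This is the
classical theory of Petrovskii-parabolic systems \cite{Ei,So}, localized by a
uniform partition of unity; compare \cite{Am2}.

\begin{proposition}\label{stability}
Let $\bar g(t)$, $0\le t\le T\le1$, be a tame family with defect $E$. Let $e(x)$ be
the $C^{1/2,1/4}$ norm of $E$ on $B(x,1)\times[0,T]$. There are $\delta,C>0$ with the
following property. If $\sup e\le\delta$, then there is a tame solution $g(t)$ of
\xcf\ on $[0,T]$ with $g(0)=\bar g(0)$, such that $w^{-2}(g-\bar g)$ is bounded and
\begin{equation}\label{local}
|w^{-2}(g-\bar g)|(x,t)\le C\sup_{y\in X}\,\exp(-d(x,y))\,e(y).
\end{equation}
The constants $\delta$ and $C$, and the bounds for the derivatives of
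$w^{-2}(g-\bar g)$, depend only on the bounds for the scale and for the tameness of
$\bar g$. They do not depend on $T$.
\end{proposition}

\begin{proof}
We use DeTurck's method, as in \cite{Bu}. We seek $\tilde g=\bar g+w^2k$, with
$k(0)=0$, such that
\[
\partial_t\tilde g=2h(\tilde g)+L_Z\tilde g,\qquad
Z^l=\hat g^{ij}\big(\tilde\Gamma-\bar\Gamma\big)^l_{ij}.
\]
In the notation of the preceding proof, the $1$-form $\tilde g(Z,\cdot)$ is
$\hat g^{ij}D_{ijl}$. The tensor $L_Z\tilde g$ is twice the symmetrized
$\tilde g$-derivative of this form. So $w^{-2}L_Z\tilde g$ is also a smooth function
of the $2$-jet of $k$ and of bounded tensors. By Lemma~\ref{structure}, the equation
takes the form
\begin{equation}\label{keq}
(\partial_t-\mathcal{L})k=\mathcal{Q}(k,\hat\nabla k,\hat\nabla^2k)-E,
\end{equation}
where $\mathcal{L}$ has bounded coefficients. The function $\mathcal{Q}$ is uniformly
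smooth near $0$ and vanishes there to second order.

For a contravariant symmetric tensor $Q$, put
\[
\eta_Q=k(Q\xi,\cdot)-\tfrac12(Q^{ij}k_{ij})\,\xi .
\]
The symbol of the linearization of $2h$ is
$k\mapsto P(\xi,\xi)k-\xi\otimes\eta_P-\eta_P\otimes\xi$; see \cite[\S2]{CH}. Adding
the DeTurck term, we find that $\mathcal{L}$ has symbol
\[
k\longmapsto P(\xi,\xi)\,k+\xi\otimes\eta_Q+\eta_Q\otimes\xi,\qquad
Q=\hat g^{-1}-P,
\]
where $P=P(\bar g)$. If $k=\xi\otimes v+v\otimes\xi$, then $\eta_Q=Q(\xi,\xi)v$. So the
symbol acts by $|\xi|^2$ on tensors of this form, and it acts by $P(\xi,\xi)$ on the
quotient space. Because $\bar g$ is tame, \eqref{schauder} applies.

For small $\delta$, the contraction principle now gives a solution of \eqref{keq} with
$\|k\|_{5/2}\le C\delta$. Difference quotients and the higher Schauder estimates show
that $k$ is bounded.

Next fix $x$. Let $\varphi$ be a smooth function such that $|\varphi-d(x,\cdot)|\le1$
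and $d\varphi$ is bounded, uniformly in $x$. Conjugation by $\exp(-\varphi)$ changes
only the lower-order coefficients of $\mathcal{L}$. Therefore
\[
\|\exp(-\varphi)k\|_{5/2}\le C\|\exp(-\varphi)E\|_{1/2}
+C\delta\,\|\exp(-\varphi)k\|_{5/2}.
\]
After the last term is absorbed, this bounds the $C^2$ norm of $k$ on $B(x,1)$ by the
right side of \eqref{local}.

Finally, let $\Phi_t$ be the flow of the bounded vector field $-Z$. Then
$g=\Phi_t^*\tilde g$ solves \eqref{xcf}, and
\[
w^{-2}(g-\bar g)(t)=\int_0^t\Big(2w^{-2}\big[\Phi^*h(\tilde g)-h(\bar g)\big]-E\Big)\,dt' .
\]
The integrand is bounded, because $w^{-2}h(\tilde g)$ and $d\log w$ are. For small
$\delta$, the trajectory of $x$ stays in $B(x,1)$. The $C^1$ distance from $\Phi_t$ to
the identity at $x$ is then controlled by the $C^2$ norm of $k$ on that ball. This
proves \eqref{local}. By interpolation, $w^{-2}(g-\bar g)$ is small in $C^2$ if
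$\delta$ is small, so $g$ is tame by Lemma~\ref{structure}.
\end{proof}

\subsection{Analysis near the core}

Fix a smooth cutoff function $\chi\ge0$ that equals $1$ on $[0,\frac12]$ and $0$ on
$[1,\infty)$. Give $M\setminus\gamma$ a scale that agrees with \eqref{scale}, for
$\epsilon=0$, near $\gamma$.

\begin{lemma}\label{base}
There is a smooth metric $g_b$ on $M$ that equals $g_M$ outside the tube and is tame
on $M\setminus\gamma$. For suitable $\rho_0,\sigma_0,b_0$ as in \S\ref{Setup}, and after
a rescaling of $z$, it satisfies
\begin{equation}\label{jet}
g_b=g_E+m^{\sigma_0,0}(0)+f_1\,d\theta^2+f_2\,dz^2
\end{equation}
near $\gamma$. Here $f_1$ and $f_2$ are smooth even functions of $r$ that vanish to
order at least six.
\end{lemma}

\begin{proof}
By \eqref{exact}, the coefficients of $g_M$ satisfy $F''>0$ and $N''>0$ for $r>0$. Also
$F=r+\rho_0r^3/6+\cdots$ with $\rho_0>0$. Choose $r_2>0$ so small that
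$r_2N'(r_2)<N(r_2)$. Replace $N'$ on $[0,r_2]$ by a smooth function that is a positive
multiple of $r^3$ near $0$, that has positive derivative for $r>0$, and that agrees with
$N'$ near $r_2$. Integrating inward from $r_2$ gives a new positive function $N$. After a
rescaling of $z$, it equals $1+\sigma_0r^4$ near $0$, with $\sigma_0>0$.

By \eqref{exact}, the new metric has $P>0$ off $\gamma$, and
$P\sim\operatorname{diag}(4\sigma_0r^2,12\sigma_0r^2,\rho_0)$ near $\gamma$. Hence it is
tame. Now add $2b_0\chi(r/r_2)\,r^4d\theta\,dz$. By Lemma~\ref{structure}, the metric
remains tame if $b_0\neq0$ is small enough.
\end{proof}

Near the core, define the smooth metrics
\[
G^{\sigma,\epsilon}(t)=g_b+m^{\sigma,\epsilon}(t)-m^{\sigma_0,0}(0).
\]

\begin{lemma}\label{models}
Let $\sigma$ range over an interval $[\sigma_0,\sigma']$, and let $0\le t\le T$, where
$48\sigma'T<1$. On the region where $w=r^2+\epsilon$ is sufficiently small, the families
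$G^{\sigma,\epsilon}$ are uniformly tame for the scales \eqref{scale}. Their defects are
$O(w)$, and
\[
\big|\kappa(G^{\sigma,\epsilon}(t),x)-\rho^\sigma(t)\big|\le C\sqrt{w(x)} .
\]
\end{lemma}

\begin{proof}
By \eqref{jet}, we have $G^{\sigma,\epsilon}=g_E+m^{\sigma,\epsilon}+w^2O(w)$. Since
$m^{\sigma,\epsilon}$ solves the model equation, \eqref{flat} shows that the defect is
$O(w)$ and that $P=\cP(m^{\sigma,\epsilon})+O(w)$.

To pass to a $\hat g$-orthonormal frame, divide the first two rows and the first two
columns of \eqref{modelP} by $\sqrt w$. The first diagonal entry becomes
$(4\alpha r^2+2\epsilon\alpha_1)/w$. The remaining block has bounded entries, has
$\rho\ge\rho_0$ on its diagonal, and has determinant
\[
\frac{(12\alpha\rho-16b^2)\,r^2+2\epsilon\alpha_1\rho}{w}.
\]
By \eqref{Delta}, the matrix is uniformly positive definite. This proves tameness. In a
$g_E$-orthonormal frame, $P$ differs from $\rho\,\partial_z\otimes\partial_z$ by at most
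$C\sqrt w$, which gives the last claim.
\end{proof}

Let $Y$ be $M$ or $\widetilde M$, and call each component of the preimage of $\gamma$ in
$Y$ a \emph{core}. Each core will be either \emph{open} or \emph{capped}, and only
finitely many will be capped. We work on the complement $X$ of the open cores, with the
scale lifted from $M\setminus\gamma$. The one exception is near a capped core. There we
use the formula for $\hat g$ in \eqref{scale}, with
\[
w=r^2+s^4\chi(r/s)
\]
for some small $s>0$. The bounds for these scales are independent of $s$.

Given $T$ with $48\sigma_0T<1$, put $\sigma_*=1/(48T)$.

\begin{definition}
A tame solution $g$ of \xcf\ on $X\times[0,T]$ is \emph{standard} if each open core has a
\emph{type} $\sigma\in[\sigma_0,\sigma_*)$ with the following properties. Near that core,
$g(0)=G^{\sigma,0}(0)$. Moreover, $r^{-4}(g-G^{\sigma,0})$ is bounded, and it tends to zero
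as $r\to0$, uniformly in $(\theta,z,t)$.
\end{definition}

By interpolation, all derivatives of $r^{-4}(g-G^{\sigma,0})$ then tend to zero as well.
In the tube about an open core, the distance from a point to the set $\{r\ge r_0\}$ is
$\log(r_0/r)$ when $r_0$ is small. So \eqref{local} has the following consequence.
\begin{equation}\label{decay}
\text{If }E\to0\text{ as }r\to0\text{ in such a tube, then }
w^{-2}(g-\bar g)\to0\text{ there too.}
\end{equation}
Both limits are understood to be uniform in $(\theta,z,t)$.

\begin{lemma}\label{start}
If $T>0$ is small enough, there is a standard solution $g_0$ on
$(M\setminus\gamma)\times[0,T]$, of type $\sigma_0$, with $g_0(0)=g_b$.
\end{lemma}

\begin{proof}
Write $m=m^{\sigma_0,0}$, and put
\[
\bar g(t)=g_b+2t\,h(g_b)+\chi(r/r_2)\big(m(t)-m(0)-t\,\dot m(0)\big).
\]
By Lemma~\ref{structure}, this family is tame on some fixed interval $[0,T_1]$. Its defect
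is bounded and vanishes at $t=0$. Hence $\sup e\le CT^{3/4}$ on $[0,T]$, and
Proposition~\ref{stability} applies when $T$ is small.

Near $\gamma$, \eqref{flat} gives $2h(g_b)=\dot m(0)+w^2O(w)$. Thus
$\bar g=G^{\sigma_0,0}+w^2O(w)$, and $E=O(w)$ by Lemma~\ref{models}. By \eqref{decay}, the
solution is standard.
\end{proof}

We fix this $T$ for the rest of the paper.

\subsection{Steepening and capping}

Let $g$ be a standard solution, and let $\gamma'$ be an open core of type $\sigma$. We
describe two ways to modify $g$ in a thin tube $U$ about $\gamma'$. Each produces a family
$\bar g$ that equals $g$ outside $U$.

\smallskip
\noindent\textsc{Steepening.} Choose $\sigma'\in(\sigma,\sigma_*)$ and a large number $L$.
Fix a smooth nondecreasing function $\beta$ that equals $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$. On $U=\{r\le\exp(-L)\}$, put
\[
\varsigma(r)=\sigma+(\sigma'-\sigma)\,\beta\Big(\frac{-\log r}{L}\Big),\qquad
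\bar g=g+m^{\varsigma(r),0}-m^{\sigma,0}.
\]
Here $m^{\varsigma(r),0}$ is the tensor whose value at each point is that of the model with
parameter $\varsigma(r)$. The initial metric changes by $2(\varsigma-\sigma)r^4dz^2$.

\smallskip
\noindent\textsc{Capping.} Put $\sigma'=\sigma$, choose a small $s>0$, and let
$\epsilon=s^4$. Declare $\gamma'$ to be capped, with the scale described above. On
$U=\{r\le s\}$, put
\[
\bar g=\big(1-\chi(r/s)\big)\,g+\chi(r/s)\,G^{\sigma,\epsilon}.
\]
For small $s$, the initial metric changes by $2s^4\chi(r/s)\,r^2dz^2$. The $C^4$ norm of this
tensor with respect to $g_b$ is at most $Cs^2$.

\begin{proposition}\label{modify}
Let $n\in\mathbb{N}$ and $\eta>0$. For all sufficiently large $L$, or all sufficiently small
$s$, there is a standard solution $g'$ with $g'(0)=\bar g(0)$. In it, $\gamma'$ has type
$\sigma'$ or is capped, respectively, and the other cores keep their status. Moreover, the
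following hold for $0\le t\le T$.
\begin{enumerate}
\item The tensor $k=w^{-2}(g'-\bar g)$ is bounded, and $\|k\|_{C^n}<\eta$. At each open core,
$k\to0$ as $r\to0$.
\item Outside $U$, one has $P(g')\ge(1-\eta)P(g)$ and $|\kappa(g',x)-\kappa(g,x)|<\eta$.
\item In $U$, one has $\kappa(g'(t),x)\le\rho^{\sigma'}(t)+\eta$. In the case of capping,
also $\kappa(g'(t),x)\ge\rho^{\sigma}(t)-\eta$ on $\gamma'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that the families $\bar g$ are uniformly tame, and that their defects tend to zero
uniformly as $L\to\infty$ or $s\to0$. Outside $U$, we have $\bar g=g$ and $E=0$.

Consider steepening, and let $x\in U$ have radial coordinate $r_x$. On the unit ball about $x$,
\[
r^{-4}\big(\bar g-G^{\varsigma(r_x),0}\big)
=r^{-4}\big(g-G^{\sigma,0}\big)+r^{-4}\big(m^{\varsigma(r),0}-m^{\varsigma(r_x),0}\big).
\]
The first term tends to zero in every $C^n$ as $L\to\infty$, because $g$ is standard. The second
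has $C^n$ norm at most $C_n/L$. Indeed, $r^{-4}m^{\varsigma,0}$ depends smoothly on $\varsigma$ in
the compact interval $[\sigma,\sigma']$, on which $48\varsigma T<1$. The claim now follows from
Lemmas~\ref{structure} and~\ref{models}. For fixed $L$, the second term vanishes once $r_x$ is
small, so $E\to0$ as $r\to0$.

Consider capping. On $\{r\le s/2\}$, we have $\bar g=G^{\sigma,\epsilon}$ and $w=r^2+\epsilon$, so
Lemma~\ref{models} applies directly. On $\{s/2\le r\le s\}$, the tensors
$r^{-4}(g-G^{\sigma,0})$ and $r^{-4}(G^{\sigma,\epsilon}-G^{\sigma,0})$ tend to zero in every
$C^n$ as $s\to0$. For the second, this holds because $\epsilon/r^2\le4s^2$. The derivatives of
$\chi(r/s)$ are bounded uniformly in $s$. So the claim follows again from the same two lemmas.

Proposition~\ref{stability} now provides $g'$. The tensors $k$ are uniformly bounded, and they
tend to zero in $C^0$, hence in every $C^n$. Together with \eqref{decay}, this proves (1) and
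shows that $g'$ is standard.

By Lemma~\ref{structure} and uniform tameness, the quadratic forms $g'$ and $P(g')$ are comparable
to $\bar g$ and $P(\bar g)$, with ratios that tend to $1$ uniformly. This proves (2). In $U$, the
same comparison holds with the models used above in place of $\bar g$. So (3) follows from
Lemma~\ref{models} and the monotonicity of $\rho^\sigma$ in $\sigma$.
\end{proof}

\subsection{Proofs of the theorems}

Choose a strictly increasing sequence $\sigma_0<\sigma_1<\cdots$ with limit $\sigma_*$. By
\eqref{rho}, the function
\[
\rho(t)=\rho^{\sigma_*}(t)=\rho_0+96\,b_0^2\,T\Big((1-t/T)^{-1/3}-1\Big)
\]
has the form stated in Theorem~\ref{closed}. We have $\rho^{\sigma_j}(t)\nearrow\rho(t)$ for
$t<T$, and $\rho^{\sigma_j}(T)\to\infty$.

\begin{proof}[Proof of Theorem~\ref{closed}]
Start with the solution $g_0$ of Lemma~\ref{start}. For $j\ge1$, obtain $g_j$ from $g_{j-1}$ by
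steepening from type $\sigma_{j-1}$ to type $\sigma_j$. In Proposition~\ref{modify}, take $n=j$
and $\eta=2^{-j}$, and choose $L_j\ge1$ with $L_j>2L_{j-1}$ for $j\ge2$. The regions in which the
successive profiles vary are then disjoint. Therefore
\[
g_j=g_0+m^{\varsigma_j(r),0}-m^{\sigma_0,0}+w^2\sum_{i\le j}k_i ,
\]
where $\varsigma_j$ rises from $\sigma_0$ to $\sigma_j$ as $r$ decreases. The functions
$\varsigma_j$ are eventually constant in $j$ on compact subsets of $\{r>0\}$. Their limit
$\varsigma$ satisfies $\varsigma<\sigma_*$, and as $r\to0$,
\begin{equation}\label{profile}
\varsigma\to\sigma_*,\qquad (r\partial_r)^n\varsigma\to0\quad\text{for all }n\ge1 .
\end{equation}

The series $k=\sum_ik_i$ converges in every $C^n$ on $(M\setminus\gamma)\times[0,T]$. Each term
tends to zero as $r\to0$, so $k$ does too, with all its derivatives. Thus
\[
g=\lim_{j\to\infty}g_j=g_0+m^{\varsigma(r),0}-m^{\sigma_0,0}+w^2k
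\]
is a smooth solution of \xcf\ on $(M\setminus\gamma)\times[0,T]$. It is positive definite, because
$g_j(t)\ge g_j(0)\ge g_b$. Each point lies outside all but finitely many of the tubes $U$, and
$\prod(1-2^{-j})>0$. So Proposition~\ref{modify}(2) shows that $P(g)>0$ off $\gamma$. Parts (2)
and (3) of the proposition give
\[
\kappa(g(t))\le\max\{\kappa(g_0(t)),\rho(t)\}+1\le\rho(t)+C .
\]

Now fix $T'<T$. On $[0,T']$, the model $r^{-4}m^{\sigma,0}$ depends smoothly on
$\sigma\in[\sigma_0,\sigma_*]$. By \eqref{profile} and the fact that $g_0$ is standard,
\[
g=G^{\sigma_*,0}+r^4k',
\]
where $k'$ and all its derivatives tend to zero as $r\to0$. The charts described after
\eqref{scale} show that the Cartesian components of $r^4k'$ are $o(r^2)$. Their spatial
derivatives of order $n$ are $o(r^{2-n})$, and the same holds for their time derivatives. Hence
$r^4k'$ extends across $\gamma$ as a tensor that is $C^2$ in space and $C^1$ in time, with
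vanishing $2$-jet along $\gamma$. By continuity, \eqref{xcf} holds on all of $M\times[0,T']$.
Along $\gamma$, the curvature of $g$ is that of $G^{\sigma_*,0}$, namely
$P=\rho(t)\,\partial_z\otimes\partial_z$. This proves (2), (3), and (4).

Finally, $g(0)=g_b+2(\varsigma(r)-\sigma_0)\,r^4dz^2$. By \eqref{profile}, the Cartesian
derivatives of $(\varsigma-\sigma_*)r^4$ of order $n\le4$ are $o(r^{4-n})$. So $g(0)$ is $C^4$,
which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nobound}]
Let $g_j$ be as in the preceding proof. Obtain $\check g_j$ from $g_j$ by capping, with $n=j$,
$\eta=2^{-j}$, and $s=s_j\to0$. Then $\check g_j$ is a smooth, tame solution on $M\times[0,T]$, so
it has strictly negative curvature. By Proposition~\ref{modify}(3),
\[
\kappa(\check g_j(T))\ge\rho^{\sigma_j}(T)-1\longrightarrow\infty .
\]
Proposition~\ref{modify}(1) gives the convergence $\check g_j\to g$ away from $\gamma$.

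It remains to compare the initial metrics. We have
\[
g(0)-\check g_j(0)=2(\varsigma-\varsigma_j)\,r^4dz^2-2s_j^4\chi(r/s_j)\,r^2dz^2 ,
\]
and $|(r\partial_r)^n(\varsigma-\varsigma_j)|\le C_n(\sigma_*-\sigma_j)$ for all $n\ge0$. So this
difference has $C^4$ norm at most $C(\sigma_*-\sigma_j+s_j^2)$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
The preimage of $\gamma$ in $\widetilde M$ has infinitely many components
$\gamma_1,\gamma_2,\dots$, and the tubes about them are disjoint and locally finite. The lift of
$g_0$ is a standard solution in which every core is open, of type $\sigma_0$. At the $j$th step,
we steepen at $\gamma_j$ from type $\sigma_0$ to type $\sigma_j$, and then we cap $\gamma_j$. In
both applications of Proposition~\ref{modify}, we take $n=j$ and $\eta=2^{-j-1}$.

A compact set meets only finitely many tubes. After the corresponding steps, the scale on that set
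no longer changes, and the remaining corrections are summable in every $C^n$. So the solutions
converge to a smooth solution $g$ on $\widetilde M\times[0,T]$. Its curvature is strictly negative,
by Proposition~\ref{modify}(2).

The initial metric is the lift of $g_b$ plus a nonnegative tensor. That tensor is bounded in $C^4$
with respect to $g_b$, uniformly over the tubes. This proves (2), and it shows that $g(0)$ is
complete. Since $g(t)\ge g(0)$, (1) follows.

As before, Proposition~\ref{modify} gives $\kappa(g(t))\le\rho(t)+C$. It also gives
$\kappa(g(t),x)\ge\rho^{\sigma_j}(t)-1$ for $x\in\gamma_j$. Letting $j\to\infty$, we obtain
$\kappa(g(t))\ge\rho(t)-1$, which proves (3).
\end{proof}

\end{document}
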